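\documentclass{amsart}
\usepackage{amscd,amssymb}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\cC}{c\,\mathcal{C}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\at}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\begin{document}

\title{A short construction of resolution model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bousfield's theorem that the cosimplicial objects
over a left proper model category, with a class of injective models, form a
left proper simplicial model category. We assume no basepoint, no infinite
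limits or colimits, and no functorial factorizations. A single induction
identifies the cofibrations and the trivial cofibrations. The lifting of
cofibrations against trivial fibrations then follows by forming a pushout.
This replaces both the original path object argument and its separate
unpointed version.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DKS}, Dwyer--Kan--Stover introduced a model structure on simplicial
objects whose cofibrant replacements act as resolutions by spheres. Bousfield
\cite[Theorems 3.3 and 12.4]{Bou} gave this construction its general form: for
any left proper model category $\C$ and any class $\G$ of injective models, the
cosimplicial objects over $\C$ form a left proper simplicial model category
$\cC^\G$. His theory of derived functors, completions, and homotopy spectral
sequences rests on this existence theorem. Here we prove it more simply, in
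the same generality (see Theorem \ref{thm:main}).

Other constructions of resolution model structures cover less ground. Those of
Goerss--Hopkins \cite{GH} and Jardine \cite{Jar1} depend on small object
arguments, and those of Quillen \cite[II\S4]{Qui} and H\"ormann \cite{Hor}
start from an ordinary category. Mazel-Gee \cite{MG} obtains an analogue for
bicomplete $\infty$--categories by transfer. The accounts of Biedermann
\cite{Bie} and Goerss--Schemmerhorn \cite{GS} draw on Bousfield's theorem.
Jardine has also presented Bousfield's theory for simplicial objects in
\cite{Jar2}, which we have not been able to consult. We measure our argument
against \cite{Bou}, the only proof of the full statement that we know.

The most intricate step in \cite{Bou} is to lift $\G$--cofibrations against
$\G$--trivial fibrations. It is carried out first for a cofibrant object over a
point, using cosimplicial path objects; then for a map with cofibrant source,
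using a cancellation property of $\G$--cofibrations; and then in general, using
a lifting lemma of Kan. Without a basepoint, part of this must be done again.
Our main observation is that all of it can be omitted. Given a lifting problem
from $A\to B$ to $X\to Y$, factor $X\amalg_AB\to Y$ as a $\G$--cofibration
followed by a $\G$--equivalence $Z\to Y$. Then $X\to Z$ is a $\G$--trivial
cofibration, so the other lifting axiom retracts $Z$ onto $X$ over $Y$, and
this solves the problem (see \ref{sec:proof}).

The same device shows that $\G$--injective fibrant objects have the strict
extension property (see Lemma \ref{lem:wfs}), which removes the remaining use
of Kan's lemma. We also replace the three inductions in Bousfield's analysis of
$\G$--cofibrations by one (see Proposition \ref{prop:cof}). We claim no novelty
for the device itself, a piece of model category folklore that we associate
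with Joyal and Tierney. We keep several of Bousfield's ideas, notably his two
factorizations, and we identify them in Section \ref{sec:compare}. No result of
\cite{Bou} is used in our proofs.

We take for granted the elementary theory of model categories and of the
category $\Scal$ of spaces (simplicial sets), including Moore's theorem that
simplicial groups are fibrant. An expert may begin with Lemmas
\ref{lem:push} and \ref{lem:rep} and the notation of \ref{sec:ext}, and then
turn to Section \ref{sec:inj}. The sections are as follows:
\begin{enumerate}
\item[1.] Introduction
\item[2.] Model categories and cosimplicial objects
\item[3.] Injective models and the existence theorem
\item[4.] Recognizing $\G$--cofibrations
\item[5.] One lifting axiom gives the other
\item[6.] Comparing the proofs
\end{enumerate}

\section{Model categories and cosimplicial objects}

We begin by fixing notation and recording the general facts that we need.
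Injective models play no part in this section.

\subsection{Model categories}\label{sec:model}
Our model categories satisfy the axioms {\bf MC1}--{\bf MC5} of \cite{DS}. Thus
they have finite limits and colimits, and their factorizations need not be
functorial. We write $\emptyset$ and $e$ for the initial and terminal objects,
and $[A,B]$ for the set of maps in the homotopy category. The following facts
are standard.
\begin{enumerate}
\item[(i)] A map is a weak equivalence exactly when it becomes invertible in
the homotopy category. For $A$ cofibrant and $F$ fibrant, each element of
$[A,F]$ is represented by a map $A\to F$ \cite[I\S1, I\S5]{Qui}.
\item[(ii)] Let $A\to B$ be a cofibration of cofibrant objects, and let $F$ be
fibrant. If $\beta\in[B,F]$ restricts to the class of $u\colon A\to F$, then
some representative of $\beta$ extends $u$. Dually, a map from a cofibrant
object lifts through a fibration of fibrant objects whenever it lifts in the
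homotopy category. These are the homotopy extension and covering homotopy
theorems \cite[I\S1]{Qui}.
\item[(iii)] The pushout along a cofibration of a weak equivalence between
cofibrant objects is a weak equivalence \cite[Theorem B]{Ree},
\cite[13.1.2]{Hir}. A model category is \emph{left proper} when this holds
without the cofibrancy assumption.
\item[(iv)] In a left proper model category, a pushout square along a
cofibration receives an objectwise weak equivalence from a pushout square of
cofibrations between cofibrant objects.
\end{enumerate}
To see (iv), take $B\leftarrow A\to C$ with $A\to B$ a cofibration, and use
{\bf MC5} to approximate it by cofibrations $B'\leftarrow A'\to C'$ of
cofibrant objects. The two maps
$B'\amalg_{A'}C'\to B\amalg_{A'}C'\to B\amalg_AC$ are pushouts along
cofibrations of the weak equivalences $B'\to B$ and $A\amalg_{A'}C'\to C$.

The device mentioned in the introduction is the following:

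\begin{lem}\label{lem:push}
In a category with pushouts, a commutative square
$$
\begin{CD}
A @>>> X\\
@VVV @VVpV\\
B @>>> Y
\end{CD}
$$
has a lifting if there is a factorization $X\amalg_AB\to Z\to Y$ of the induced
map such that $X\to Z$ has the left lifting property for $p$.
\end{lem}

\begin{proof}
The hypothesis gives a retraction $Z\to X$ over $Y$, and $B\to Z\to X$ is a
lifting.
\end{proof}

From now on, $\C$ is a left proper model category.

\begin{lem}\label{lem:rep}
Each map $A\to I$ in $\Ho\C$ is isomorphic under $A$ to the class of a
cofibration $A\to F$ in $\C$ with $F$ fibrant.
\end{lem}

\begin{proof}
We may suppose $I$ fibrant. Take a cofibrant replacement $A'\to A$, represent
$A'\to A\to I$ by a map in $\C$, and factor that map as a cofibration $A'\to I'$
followed by a weak equivalence. Then $I'\to A\amalg_{A'}I'$ is a weak
equivalence by left properness. It remains to choose a trivial cofibration
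$A\amalg_{A'}I'\to F$ with $F$ fibrant.
\end{proof}

\subsection{The external simplicial structure}\label{sec:ext}
Let $\cC$ be the category of cosimplicial objects $X=\{X^n\}$ over $\C$. For a
finite space $K$, a finite colimit of the $X^n$ gives an object $X(K)\in\C$
with
$$\Hom_\C(X(K),E)\cong\Hom_\Scal(K,\Hom_\C(X,E))$$
naturally in $E\in\C$. This construction preserves finite colimits in each
variable, and $X(\Delta^n)=X^n$. Quillen's \emph{external simplicial structure}
\cite[II\S1]{Qui} on $\cC$ has tensors and cotensors with finite spaces, the
former given by $(X\otimes K)^n=X(K\times\Delta^n)$. It follows that
$(X\otimes K)(L)\cong X(K\times L)$.

For $f\colon X\to Y$ in $\cC$ and an inclusion $j\colon J\to K$ of finite
spaces, we have maps
\begin{align*}
f\at{j}&\colon X(K)\amalg_{X(J)}Y(J)\longrightarrow Y(K)&&\text{in }\C,\\
f\pp j&\colon (X\otimes K)\amalg_{X\otimes J}(Y\otimes J)
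  \longrightarrow Y\otimes K&&\text{in }\cC.
\end{align*}
By interchange of colimits, $g\at j$ is a pushout of $f\at j$ whenever $g$ is a
pushout of $f$, and
$$(f\pp j)\at k\cong f\at{j\pp k},$$
where $j\pp k$ is the pushout product in $\Scal$. By a \emph{boundary} we mean
an inclusion $\partial\Delta^n\subset\Delta^n$ with $n\geq0$, and by a
\emph{horn} an inclusion $\Lambda^n_v\subset\Delta^n$ with $n\geq1$ and
$0\leq v\leq n$.

\begin{lem}\label{lem:gen}
Let $\Acal$ be a class of maps in $\C$ defined by a left lifting property. If
$f\at j\in\Acal$ for each boundary (resp.\ horn) $j$, then $f\at j\in\Acal$ for
each cofibration (resp.\ trivial cofibration) $j$ of finite spaces.
\end{lem}

\begin{proof}
By adjunction, $f\at j$ has the left lifting property for $E\to E'$ exactly
when $j$ has it for
$$\Hom_\C(Y,E)\longrightarrow
\Hom_\C(X,E)\times_{\Hom_\C(X,E')}\Hom_\C(Y,E').$$
For the maps $E\to E'$ defining $\Acal$, the hypothesis makes this a trivial
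fibration (resp.\ fibration) of spaces.
\end{proof}

\subsection{Reedy's construction}\label{sec:reedy}
Put $L^nX=X(\partial\Delta^n)$, and let $M^nX$ be the limit of the $X^k$ over
the surjections $[n]\to[k]$ with $k<n$. The \emph{latching maps} of
$f\colon X\to Y$ are the maps $f\at{\partial\Delta^n\subset\Delta^n}$, and its
\emph{matching maps} are the maps $X^n\to Y^n\times_{M^nY}M^nX$.

Suppose that $\Acal$ and $\Bcal$ are classes of maps in $\C$, that the members
of $\Acal$ have the left lifting property for those of $\Bcal$, and that each
map factors as a member of $\Acal$ followed by a member of $\Bcal$. Then these
two properties also hold in $\cC$, for the class with latching maps in $\Acal$
and the class with matching maps in $\Bcal$. Indeed, a lifting is extended from
degrees $<n$ to degree $n$ by solving a lifting problem between the $n$th
latching and matching maps, and a factorization $X\to Z\to Y$ is extended by
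factoring
$$X^n\amalg_{L^nX}L^nZ\longrightarrow Y^n\times_{M^nY}M^nZ$$
(see \cite{Ree} or \cite[5.2]{Hov}). This is the construction behind the
\emph{Reedy model structure} on $\cC$. Its weak equivalences are termwise, its
cofibrations are the maps whose latching maps are cofibrations, and its
fibrations are the maps whose matching maps are fibrations. For a Reedy
cofibration $f$, every $f\at j$ is a cofibration by Lemma \ref{lem:gen}. In
particular $f^n=f\at{\emptyset\subset\Delta^n}$ is one, so the Reedy structure
is left proper.

\section{Injective models and the existence theorem}\label{sec:inj}

Let $\G$ be a class of group objects in $\Ho\C$. We now recall Bousfield's
definitions, state the theorem, and establish the two facts about $\C$ on which
it depends.

\subsection{Loop objects and test functors}\label{sec:loop}
For a fibrant object $F$ with a basepoint $e\to F$, factor the basepoint as a
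weak equivalence $e\to PF$ followed by a fibration $PF\to F$, and set
$\Omega F=e\times_FPF$. This is the usual loop object in the pointed model
category $e\downarrow\C$. It is again fibrant and pointed, and it is a group
object of $\Ho\C$ whose unit is its basepoint \cite[I\S2]{Qui}.

Applying Lemma \ref{lem:rep} to the unit of each $G\in\G$, we may suppose that
$G$ is fibrant and has a basepoint representing its unit. We then have objects
$\Omega^nG$ for $n\geq0$, and we call the functors $h=[-,\Omega^nG]$ the
\emph{test functors}. Each is a contravariant functor from $\C$ to groups which
inverts weak equivalences. It therefore takes a map $f\colon X\to Y$ in $\cC$ to
a homomorphism $hf\colon hY\to hX$ of simplicial groups.

\subsection{Injective models}
A map $A\to B$ in $\C$ or $\Ho\C$ is \emph{$\G$--monic} if $hB\to hA$ is
surjective for every test functor $h$. An object $I$ is \emph{$\G$--injective}
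if $[B,I]\to[A,I]$ is surjective for every $\G$--monic $A\to B$ in $\Ho\C$. A
fibration of $\C$ is \emph{$\G$--injective} if every $\G$--monic cofibration
has the left lifting property for it. Finally, $\G$ is a \emph{class of
injective models} if every object admits a $\G$--monic map in $\Ho\C$ to a
$\G$--injective object.

\subsection{The $\G$--resolution structure}
We call a map $f$ in $\cC$:
\begin{enumerate}
\item[(i)] a \emph{$\G$--equivalence} if $hf$ is a weak equivalence of spaces
for every test functor $h$;
\item[(ii)] a \emph{$\G$--cofibration} if it is a Reedy cofibration and $hf$ is
a fibration of spaces for every test functor $h$;
\item[(iii)] a \emph{$\G$--fibration} if its matching maps are $\G$--injective
fibrations.
\end{enumerate}
A $\G$--cofibration or $\G$--fibration is \emph{$\G$--trivial} if it is also a
$\G$--equivalence. With these three classes and the external simplicial
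structure, $\cC$ is denoted by $\cC^\G$.

\begin{thm}[Bousfield, after Dwyer--Kan--Stover]\label{thm:main}
For every left proper model category $\C$ and every class $\G$ of injective
models in $\Ho\C$, the category $\cC^\G$ is a left proper simplicial model
category.
\end{thm}

This is \cite[Theorem 12.4]{Bou}, and it includes the pointed statement
\cite[Theorem 3.3]{Bou}. There the loop objects of a $\G$--injective are also
required to have the extension property, which can only strengthen the
hypothesis and does not affect the three classes of maps. Of course $\cC$ is
pointed when $\C$ is.

We assume the hypotheses of the theorem until its proof is completed in
\ref{sec:proof}. The loop objects enter only through the following:

\begin{lem}\label{lem:exc}
Let $D=B\amalg_AC$ in $\C$. Suppose that at least one of the maps $A\to B$ and
$A\to C$ is a cofibration, and that at least one is $\G$--monic. Then
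$$hD\longrightarrow hB\times_{hA}hC$$
is an isomorphism for every test functor $h$. In particular, $\G$--monic
cofibrations are closed under pushouts.
\end{lem}

\begin{proof}
By \ref{sec:model}(iv) and symmetry, we may suppose that the pushout square
consists of cofibrations between cofibrant objects and that $A\to B$ is
$\G$--monic. Write $h=[-,F]$ with $F=\Omega^nG$. We use \ref{sec:model}(ii)
repeatedly.

Compatible classes in $hB$ and $hC$ have representatives that agree on $A$, so
the homomorphism is surjective. Now represent an element of its kernel by a map
$x\colon D\to F$ whose restriction to $B$ is the constant map $B\to e\to F$.
Since $x|_C$ represents the unit of $hC$, it lifts to a map $c\colon C\to PF$,
and $c|_A$ factors through $\Omega F$. Since $[-,\Omega F]$ is a test functor
and $A\to B$ is $\G$--monic, $c|_A$ extends to a map $b\colon B\to\Omega F$.
Together, $b$ and $c$ lift $x$ to $PF\simeq e$. Hence $x$ represents the unit
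of $hD$.
\end{proof}

\begin{lem}\label{lem:wfs}
Each map of $\C$ factors as a $\G$--monic cofibration followed by a
$\G$--injective fibration. Consequently, the $\G$--monic cofibrations are
exactly the maps with the left lifting property for $\G$--injective fibrations.
\end{lem}

\begin{proof}
We first show that $F\to e$ is a $\G$--injective fibration when $F$ is fibrant
and $\G$--injective. Given a $\G$--monic cofibration $A\to B$ and a map
$A\to F$, the cofibration $F\to F\amalg_AB$ is $\G$--monic by Lemma
\ref{lem:exc}, and so has a left inverse in $\Ho\C$. By Lemma \ref{lem:rep},
this left inverse is represented, up to an isomorphism of its target, by a
cofibration $F\amalg_AB\to Z$. Then $F\to Z$ is a trivial cofibration by
\ref{sec:model}(i), and Lemma \ref{lem:push} extends $A\to F$ over $B$.

Now let $A\to B$ be any map. By Lemma \ref{lem:rep} and the hypothesis on $\G$,
there is a $\G$--monic map $A\to F$ in $\C$ with $F$ fibrant and
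$\G$--injective. Factor $A\to B\times F$ as a cofibration $A\to E$ followed by
a trivial fibration. The map $A\to E$ is $\G$--monic because $A\to F$ factors
through it. The map $E\to B\times F\to B$ is a $\G$--injective fibration
because it is a trivial fibration followed by a pullback of $F\to e$. The last
assertion follows by the retract argument.
\end{proof}

\section{Recognizing $\G$--cofibrations}

We next express the conditions on $hf$ in terms of the maps $f\at j$. Apart
from Reedy's construction, this is the only inductive argument that we need.

\begin{prop}\label{prop:cof}
A Reedy cofibration $f\colon X\to Y$ is a $\G$--trivial cofibration (resp.\ a
$\G$--cofibration) if and only if $f\at j$ is $\G$--monic for each boundary
(resp.\ horn) $j$.
\end{prop}

\begin{proof}
For a subcomplex $K\subset\Delta^n$, consider the two conditions:
\begin{enumerate}
\item[(a)] $f\at{K\subset\Delta^n}$ is $\G$--monic;
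\item[(b)] $hf$ has the right lifting property for $K\subset\Delta^n$, for
every test functor $h$.
\end{enumerate}
We assume that one of them holds for all boundaries (resp.\ horns), and must
deduce that the other does. Set
$$P(\Delta^n,K)=X^n\amalg_{X(K)}Y(K),\qquad
Q(\Delta^n,K)=hX^n\times_{\Hom(K,hX)}\Hom(K,hY).$$
Thus $Q(\Delta^n,K)$ is the set of commutative squares from $K\subset\Delta^n$
to $hf$, while a map $P(\Delta^n,K)\to E$ is a commutative square from
$K\subset\Delta^n$ to $\Hom_\C(f,E)$. It follows that $P$ preserves pushout
squares of such pairs and that $Q$ takes them to pullbacks. An element of
$hP(\Delta^n,K)$ can be restricted to $X^n$, and to $Y^m$ along each
$m$--simplex of $K$. This defines a map
$$\theta\colon hP(\Delta^n,K)\longrightarrow Q(\Delta^n,K)$$
which is natural in the pair and is the identity of $hY^n$ when $K=\Delta^n$.
Call the pair \emph{exact} if $\theta$ is bijective for every $h$. Condition
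(a) says that each $hY^n\to hP(\Delta^n,K)$ is surjective, and (b) says that
its composite with $\theta$ is surjective. So (a) and (b) are equivalent for an
exact pair.

It therefore suffices to prove that $(\Delta^n,K)$ is exact for every $K$
(resp.\ for every \emph{cone} $K$, meaning that some vertex $v$ lies in all
maximal simplices of $K$). We argue for all $n$ at once, by induction on the
number of nondegenerate simplices of $K$. The case $K=\emptyset$ is trivial.
When $K$ is a vertex, Lemma \ref{lem:exc} applies to
$P(\Delta^n,K)=X^n\amalg_{X^0}Y^0$, since $X^0\to Y^0$ is a cofibration and
$X^0\to X^n$ has a left inverse and so is $\G$--monic.

Otherwise, choose a maximal simplex $\Delta^m\subset K$, and form $K'$ by
deleting it (resp.\ by deleting it and its face opposite $v$, which lies in no
other maximal simplex). Then $J=K'\cap\Delta^m$ is the boundary (resp.\ a horn)
of $\Delta^m$, and in the second case $K'$ and $J$ are again cones with vertex
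$v$. We have a pushout square of pairs
$$
\begin{CD}
(\Delta^m,J) @>>> (\Delta^n,K')\\
@VVV @VVV\\
(\Delta^m,\Delta^m) @>>> (\Delta^n,K).
\end{CD}
$$
The lower left pair is exact, and so are the upper pairs by induction. Since
the exact pair $(\Delta^m,J)$ satisfies (a) or (b), it satisfies (a). Hence $P$
takes the left vertical map to a $\G$--monic cofibration, and $hP$ takes the
square to a pullback by Lemma \ref{lem:exc}. As $Q$ also takes it to a
pullback, the fourth pair is exact.
\end{proof}

\begin{cor}\label{cor:cof}
The $\G$--cofibrations and the $\G$--trivial cofibrations are closed under
composition and pushouts. If $f$ is a $\G$--cofibration and $j$ is an inclusion
of finite spaces, then $f\pp j$ is a $\G$--cofibration, and it is $\G$--trivial
when $f$ is $\G$--trivial or $j$ is a weak equivalence.
\end{cor}

\begin{proof}
Closure under composition is clear from the definitions. Let $k$ range over the
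inclusions of finite spaces. By Proposition \ref{prop:cof} and Lemmas
\ref{lem:gen} and \ref{lem:wfs}, a map $f$ is a $\G$--cofibration exactly when
each $f\at k$ is a cofibration which is $\G$--monic if $k$ is a weak
equivalence. Likewise, $f$ is a $\G$--trivial cofibration exactly when each
$f\at k$ is a $\G$--monic cofibration. Both conditions pass to pushouts of $f$
by \ref{sec:ext} and Lemma \ref{lem:exc}. The assertion about $f\pp j$ follows
from $(f\pp j)\at k\cong f\at{j\pp k}$, since the inclusion $j\pp k$ is a weak
equivalence whenever $j$ or $k$ is.
\end{proof}

\section{One lifting axiom gives the other}

To finish, we need one more factorization, supplied by a mapping cylinder.

\begin{lem}\label{lem:cyl}
Each map $f\colon X\to Y$ of $\cC$ factors as a $\G$--cofibration followed by a
$\G$--equivalence.
\end{lem}

\begin{proof}
Choose Reedy trivial fibrations $X'\to X$ and $Y'\to Y$ with Reedy cofibrant
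sources, and lift $f$ to $f'\colon X'\to Y'$. Since simplicial groups are
fibrant, $\emptyset\to X'$ and $\emptyset\to Y'$ are $\G$--cofibrations. Let
$M=(X'\otimes\Delta^1)\amalg_{X'}Y'$ be the mapping cylinder of $f'$. The maps
$X'\to X'\amalg Y'\to M$ are pushouts of $\emptyset\to Y'$ and of
$X'\otimes\partial\Delta^1\to X'\otimes\Delta^1$, while $Y'\to M$ is a pushout
of $X'\otimes\Delta^0\to X'\otimes\Delta^1$. So by Corollary \ref{cor:cof},
$X'\to M$ is a $\G$--cofibration and $Y'\to M$ is a $\G$--equivalence. The
projection $M\to Y'$ is left inverse to the latter, and is thus a
$\G$--equivalence as well.

Now $f$ factors through $Z=X\amalg_{X'}M$, and $X\to Z$ is a $\G$--cofibration
by Corollary \ref{cor:cof}. The map $M\to Z$ is a Reedy weak equivalence by
left properness, and $M\to Y'\to Y$ is a $\G$--equivalence. Hence $Z\to Y$ is a
$\G$--equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
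Finite limits and colimits exist termwise, and the two-out-of-three and retract
axioms are immediate from the definitions. This gives {\bf MC1}--{\bf MC3}.

By Proposition \ref{prop:cof}, the $\G$--trivial cofibrations are the maps
whose latching maps are $\G$--monic cofibrations. Hence, by Lemma \ref{lem:wfs}
and \ref{sec:reedy}, they have the left lifting property for $\G$--fibrations,
and each map factors as a $\G$--trivial cofibration followed by a
$\G$--fibration. Applying this factorization to the $\G$--equivalence in Lemma
\ref{lem:cyl}, we also factor each map as a $\G$--cofibration followed by a
$\G$--trivial fibration. This gives {\bf MC5} and half of {\bf MC4}.

For the other half, take a commutative square from a $\G$--cofibration $A\to B$
to a $\G$--trivial fibration $p\colon X\to Y$ in $\cC$. By Lemma \ref{lem:cyl},
factor $X\amalg_AB\to Y$ as a $\G$--cofibration $X\amalg_AB\to Z$ followed by a
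$\G$--equivalence $Z\to Y$. The composite $X\to X\amalg_AB\to Z$ is a
$\G$--cofibration by Corollary \ref{cor:cof}, and it is a $\G$--equivalence
because $p$ and $Z\to Y$ are. It thus has the left lifting property for $p$,
and Lemma \ref{lem:push} gives the required lifting.

So $\cC^\G$ is a model category. It is simplicial because the last assertion of
Corollary \ref{cor:cof} is the pushout product form of Quillen's axiom
{\bf SM7} \cite[II\S2]{Qui}.

Finally, consider the pushout of a $\G$--equivalence along a $\G$--cofibration.
By \ref{sec:model}(iv) in the Reedy structure, we may replace it by a pushout
square of Reedy cofibrations between Reedy cofibrant objects, without changing
the values of the test functors. The new square is again the pushout of a
$\G$--equivalence along a $\G$--cofibration, and its objects are cofibrant in
$\cC^\G$ since simplicial groups are fibrant. Left properness now follows from
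\ref{sec:model}(iii), applied in $\cC^\G$. \qed

\section{Comparing the proofs}\label{sec:compare}

We close by indicating what we have taken from \cite{Bou} and what we have been
able to leave out. Numbers refer to the printed version of that paper.

\subsection{What is retained}
The factorizations in Lemmas \ref{lem:wfs} and \ref{lem:cyl} are those of
\cite[3.9, 3.19, 3.20]{Bou}, and we use Reedy's construction as in
\cite[3.16]{Bou}. Thus our factorizations, like Bousfield's, are functorial
when those of $\C$ and the $\G$--monic maps to $\G$--injectives are. The
statements of Proposition \ref{prop:cof} and Corollary \ref{cor:cof} correspond
to \cite[3.13, 3.17, 3.18]{Bou}, and the map $\theta$ also comes from there.
Lemma \ref{lem:exc} is a symmetric form of \cite[3.11]{Bou}, whose homotopical
part is only indicated in that paper.

\subsection{What is removed}
The nine statements \cite[3.21--3.26, 12.5--12.7]{Bou}, which establish the
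lifting of $\G$--cofibrations against $\G$--trivial fibrations, are replaced by
the third paragraph of \ref{sec:proof}. With them go the path objects in $\cC$,
the cancellation property of $\G$--cofibrations, the description of fibrations
of simplicial groups by Moore complexes, and the distinction between the
pointed and unpointed cases. Kan's lifting lemma and the three lemmas following
it \cite[3.5--3.8]{Bou} are replaced by the first paragraph of the proof of
Lemma \ref{lem:wfs}. The proof of \cite[3.13, 3.14]{Bou} uses an induction on
dimension together with two inductions on sets of faces, where ours makes one
induction on the size of a subcomplex.

\begin{thebibliography}{99}

\bibitem{Bie} G Biedermann, \emph{Truncated resolution model structures},
arXiv:math/0602564.

\bibitem{Bou} A\,K Bousfield, \emph{Cosimplicial resolutions and homotopy
spectral sequences in model categories}, Geom. Topol. 7 (2003) 1001--1053.

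\bibitem{DKS} W\,G Dwyer, D\,M Kan, C\,R Stover, \emph{An $E^2$ model category
structure for pointed simplicial spaces}, J. Pure Appl. Algebra 90 (1993)
137--152.

\bibitem{DS} W\,G Dwyer, J Spali\'nski, \emph{Homotopy theories and model
categories}, in: Handbook of Algebraic Topology, North-Holland (1995) 73--126.

\bibitem{GH} P\,G Goerss, M\,J Hopkins, \emph{Resolutions in model categories},
preprint.

\bibitem{GS} P\,G Goerss, K Schemmerhorn, \emph{Model categories and simplicial
methods}, arXiv:math/0609537.

\bibitem{Hir} P\,S Hirschhorn, \emph{Model Categories and Their Localizations},
Math. Surveys Monogr. 99, Amer. Math. Soc. (2003).

\bibitem{Hor} F H\"ormann, \emph{Model category structures on simplicial
objects}, arXiv:2103.01156.

\bibitem{Hov} M Hovey, \emph{Model Categories}, Math. Surveys Monogr. 63,
Amer. Math. Soc. (1999).

\bibitem{Jar1} J\,F Jardine, \emph{$E_2$ model structures for presheaf
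categories}, preprint (2001).

\bibitem{Jar2} J\,F Jardine, \emph{Bousfield's $E_2$ model theory for
simplicial objects}, Contemp. Math. 346 (2004) 305--319.

\bibitem{MG} A Mazel-Gee, \emph{Goerss--Hopkins obstruction theory for
$\infty$--categories}, arXiv:1812.07624.

\bibitem{Qui} D\,G Quillen, \emph{Homotopical Algebra}, Lecture Notes in Math.
43, Springer (1967).

\bibitem{Ree} C\,L Reedy, \emph{Homotopy theory of model categories},
unpublished manuscript (1974).

\end{thebibliography}

\end{document}
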